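# A short proof of partial Gaussian bounds for degenerate differential operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A=-\operatorname{div}C\nabla$ be a degenerate sectorial operator whose complex coefficients are elliptic and Hölder continuous only on an open set $\Omega$. Ter Elst and Ouhabaz proved Gaussian and Hölder–Gaussian bounds for the kernel of $\chi e^{-zA}\chi$ and its derivatives, where $\chi$ is a cut-off inside $\Omega$. We give a short self-contained proof, based on one energy inequality and one pointwise convolution inequality. The same tools reprove their theorem on Riesz transforms. They also give a corrected form of their theorem on $\chi e^{-tA}$, which we show is false as stated.

## 1. Introduction

Write $\xi\cdot\zeta=\sum\xi_k\zeta_k$ and $(f,g)=\int f\bar g$. Fix an open set $\Omega\subset\mathbb R^d$ and constants $\theta\in[0,\pi/2)$, $\mu,M>0$, $\nu\in(0,1)$. Let $C\colon\mathbb R^d\to\mathbb C^{d\times d}$ be measurable and satisfy, for all $\xi\in\mathbb C^d$,

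$$
\begin{aligned}
&\|C(x)\|\le M,\qquad |\operatorname{Im}(C(x)\xi\cdot\bar\xi)|\le\tan\theta\,\operatorname{Re}(C(x)\xi\cdot\bar\xi) &&(x\in\mathbb R^d),\\
&\operatorname{Re}(C(x)\xi\cdot\bar\xi)\ge\mu|\xi|^2,\qquad \|C(x)-C(y)\|\le M|x-y|^\nu &&(x,y\in\Omega).
\end{aligned}\tag{H}
$$

The form $\mathfrak a(u,v)=\int C\nabla u\cdot\overline{\nabla v}$ on $W^{1,2}=W^{1,2}(\mathbb R^d)$ need not be closable. For $u,f\in L^2$, one defines $Au=f$ to mean that there are $u_n\in W^{1,2}$ with

$$
u_n\to u\text{ in }L^2,\qquad \sup_n\operatorname{Re}\mathfrak a(u_n,u_n)<\infty,\qquad \mathfrak a(u_n,v)\to(f,v)\quad(v\in W^{1,2}).\tag{1}
$$

By Arendt and ter Elst [1, Theorem 1.1], this defines an $m$-sectorial operator. The semigroup $S_z=e^{-zA}$ is holomorphic and contractive on $\Sigma=\{z\ne0:|\arg z|<\pi/2-\theta\}$.

Fix $\chi\in C_b^2(\mathbb R^d)$ with $\ell:=\operatorname{dist}(\operatorname{supp}\chi,\Omega^c)>0$.

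**Theorem 1** (ter Elst–Ouhabaz [8]). *The operator $\chi S_z\chi$ has a kernel $K_z$ for every $z\in\Sigma$. For $|\alpha|,|\beta|\le1$, the derivative $K_z^{\alpha\beta}=\partial_x^\alpha\partial_y^\beta K_z$ exists in either order, is jointly continuous in $(z,x,y)$, and is holomorphic in $z$.*

*Let $0\le\theta'<\pi/2-\theta$, $\kappa>0$, $\tau\in[0,1)$ and $n=d+|\alpha|+|\beta|$. There are $a,b>0$ such that*

$$
|K_z^{\alpha\beta}(x,y)|\le a\,|z|^{-n/2}(1+|z|)^{n/2}\,e^{-b|x-y|^2/|z|},\tag{2}
$$

$$
|K_z^{\alpha\beta}(x+h,y+k)-K_z^{\alpha\beta}(x,y)|\le a\,|z|^{-n/2}(1+|z|)^{(n+\nu)/2}\Big(\frac{|h|+|k|}{|x-y|+\sqrt{|z|}}\Big)^{\nu}e^{-b|x-y|^2/|z|}\tag{3}
$$

*whenever $|\arg z|\le\theta'$ and $|h|+|k|\le\tau|x-y|+\kappa\sqrt{|z|}$. The constants depend only on $d,\theta,\theta',\mu,M,\nu,\kappa,\tau,\ell$ and $\|\chi\|_{C_b^2}$.*

This is Theorem 1.1 of [8], in the uniform form of Theorem 2.3 there. All numbering refers to the arXiv version.

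The angle $\theta'$ appears in Theorem 2.3 of [8] but is omitted from the wording of Theorem 1.1. It is necessary. For $C=I$ and $\theta=0$,
$$|K_z(x,y)|=|\chi(x)\chi(y)|\,(4\pi|z|)^{-d/2}e^{-\cos(\arg z)|x-y|^2/(4|z|)},$$
and (2) fails on letting $\arg z\to\pi/2$ and then $|z|\to0$.

### Earlier work

For operators that are elliptic and Hölder continuous on all of $\mathbb R^d$, such bounds are known from Auscher [2] and Auscher–McIntosh–Tchamitchian [3]. Partial bounds without derivatives, for real measurable coefficients, are in [7].

The only proof of Theorem 1 that I know is that of [8]. It starts from the uniformly elliptic theory and quotes two De Giorgi-type estimates. It then runs one induction in Morrey spaces and another in Campanato spaces, and converts the result into kernel bounds in a seven-step appendix. Finally it approximates the coefficients twice. The later paper [9] also uses the Morrey–Campanato method.

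Another known route to Gaussian bounds combines Davies' exponential weights [6] with local estimates for solutions; see Hofmann–Kim [11], Kim [13] and Street [16]. We follow this general scheme. The general theorems in those papers take local regularity as a hypothesis. Here that would mean importing Schauder theory for parabolic systems, since $C$ is complex.

### What is new

Sections 2–4 prove Theorem 1 without quoting any regularity theorem or kernel bound. Beyond the existence of $A$ and $S$, they use only the Banach–Saks and Riesz representation theorems, the inequalities of Gronwall and Young, and the Fourier transform of Schwartz functions.

* One energy inequality, derived directly from (1), replaces both approximations of the coefficients.
* One pointwise inequality, (9), replaces the Morrey–Campanato theory. It applies directly to weak solutions and gives the endpoint exponent $\nu$.
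* The kernel is defined as an inner product of two $L^2$-valued $C^1$ functions. Its mixed derivatives, continuity and holomorphy follow at once. The large-time factor comes from the choice of one radius.

Section 5 treats the other two theorems in the introduction of [8]. It is not needed for Theorem 1. We disprove Theorem 1.2 of [8] for $d\ge2$, prove a corrected version, and prove Theorem 1.3 of [8] under weaker hypotheses.

Throughout, $c$ denotes a constant depending only on the fixed parameters.

## 2. The energy inequality

Put $R=(\tfrac12(C+C^*))^{1/2}$, so that $\operatorname{Re}\mathfrak a(v,v)=\|R\nabla v\|_2^2$. The Cauchy–Schwarz inequality for sectorial forms reads
$$|C\xi\cdot\bar\zeta|\le(1+\tan\theta)|R\xi||R\zeta|.$$
Set $\omega=2M(1+\tan\theta)^2$.

**Lemma 2.** *Let $u\in\operatorname{dom}A$. The sequence in (1) can be chosen so that*
$$
\mathfrak a(u_n,v_n)\to(Au,v)\quad\text{whenever } v_n\in W^{1,2},\ v_n\to v\text{ in }L^2,\ \sup_n\|R\nabla v_n\|_2<\infty.\tag{4}
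$$
*Moreover, $u|_\Omega\in W^{1,2}(\Omega)$ and $Au=-\operatorname{div}(C\nabla u)$ on $\Omega$. For every real $g\in W^{1,\infty}(\mathbb R^d)$,*
$$
\tfrac\mu2\|g\nabla u\|_{L^2(\Omega)}^2\le\operatorname{Re}(Au,g^2u)+\omega\|u\nabla g\|_2^2.\tag{5}
$$

*Proof.* The conditions (1) survive passage to subsequences and to Cesàro means. By the Banach–Saks theorem we may therefore assume that the bounded sequence $R\nabla u_n$ converges in $L^2$. Then
$$|\mathfrak a(u_n,v_n)-(Au,v_n)|=\lim_m|\mathfrak a(u_n-u_m,v_n)|\le c\lim_m\|R\nabla(u_n-u_m)\|_2\,\|R\nabla v_n\|_2 .$$
The right side tends to $0$, which proves (4).

By ellipticity, $u_n\to u$ in $W^{1,2}(\Omega)$. Taking $v\in C_c^\infty(\Omega)$ in (1) gives the equation on $\Omega$. Finally,
$$
\begin{aligned}
\operatorname{Re}\mathfrak a(u_n,g^2u_n)&\ge\|gR\nabla u_n\|_2^2-2(1+\tan\theta)\|gR\nabla u_n\|_2\|u_nR\nabla g\|_2\\
&\ge\tfrac12\|gR\nabla u_n\|_2^2-\omega\|u_n\nabla g\|_2^2 .
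\end{aligned}
$$
Now (5) follows from (4) with $v_n=g^2u_n$. ∎

Let $f\in L^2$ and $u(t)=S_tf$. By Lemma 2, $u$ is continuous from $(0,\infty)$ to $W^{1,2}(\Omega)$ and solves $\partial_tu=\operatorname{div}(C\nabla u)$ weakly on $(0,\infty)\times\Omega$. Also
$$
\frac d{dt}\|gu\|_2^2+\mu\|g\nabla u\|_{L^2(\Omega)}^2\le2\omega\|u\nabla g\|_2^2.\tag{6}
$$
Take Davies' weight $g=e^{-\rho|\cdot-x|}$, with $\rho\ge0$ and $x\in\mathbb R^d$. Since $|\nabla g|\le\rho g$, Gronwall's inequality gives
$$
\|gu(t)\|_2^2+\mu\int_0^t\|g\nabla u(s)\|_{L^2(\Omega)}^2\,ds\le e^{2\omega\rho^2t}\|gf\|_2^2.\tag{7}
$$

We also need two symmetries.

*Adjoints.* The matrix $C^*$ satisfies (H), with the same $R$. Let $A'$ be its operator. Applying (4) to both operators gives $(Au,v)=\lim\mathfrak a(u_n,v_n)=(u,A'v)$. Hence $A'\subset A^*$, and equality holds because both are $m$-sectorial.

*Rotations.* For $|\varphi|\le\theta'$, the matrix $e^{i\varphi}C$ satisfies (H) with $\theta+\theta'$ and $\mu\cos(\theta+\theta')$ in place of $\theta$ and $\mu$. Its operator is $e^{i\varphi}A$, because the middle condition in (1) is equivalent to $\sup_n|\mathfrak a(u_n,u_n)|<\infty$.

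## 3. Interior regularity

For $X=(t,x)\in\mathbb R^{1+d}$ put $\delta(X)=|t|^{1/2}+|x|$. Let $Q_r=\{|t|<r^2,\ |x|<r\}$ and $Q_r(X)=X+Q_r$. The symbols $\nabla$ and $\partial^\alpha$ denote spatial derivatives.

The next lemma is a classical estimate of Schauder type; compare [5]. Our proof uses a dyadic decomposition, a familiar tool for such estimates [12]. We convolve first and then freeze the coefficients at the point of evaluation, in the spirit of Trudinger's mollification method [17].

**Lemma 3.** *Assume (H) with $\Omega=\{|x|<2\}$. Suppose that $U:=|u|+|\nabla u|\in L^2(Q_2)$ and that $\partial_tu=\operatorname{div}(C\nabla u)$ weakly on $Q_2$. Then $u$ and $\nabla u$ are continuous on $Q_1$, and for $X,Y\in Q_1$ and $|\alpha|\le1$,*
$$|\partial^\alpha u(X)|\le c\|U\|_{L^2(Q_2)},\qquad|\partial^\alpha u(X)-\partial^\alpha u(Y)|\le c\,\delta(X-Y)^\nu\|U\|_{L^2(Q_2)}.$$

*Proof.* **Dyadic pieces.** For a function $f$ on $\mathbb R^{1+d}$ write $f_j(t,x)=2^{j(d+2)}f(4^jt,2^jx)$. Fix $\phi$ with $\hat\phi\in C_c^\infty$ and $\hat\phi=1$ near $0$, and put $\psi=\phi_1-\phi$. Then $\hat\psi$ has compact support away from $0$. Every $v\in L^2(\mathbb R^{1+d})$ satisfies
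$$v=\phi*v+\sum_{j\ge0}\psi_j*v\quad\text{in }L^2 .$$

Let $\mathcal B$ be the compact set of constant matrices $B$ with $\|B\|\le M$ and $\operatorname{Re}(B\xi\cdot\bar\xi)\ge\mu|\xi|^2$. For $B\in\mathcal B$, the operator $P_B=\partial_t-\operatorname{div}B\nabla$ has symbol $i\xi_0+B\xi\cdot\xi$, which vanishes only at the origin. Dividing $\hat\psi$ by this symbol gives $\psi=P_B\Gamma^B$, where the functions $\Gamma^B$ form a bounded subset of the Schwartz space. By scaling, $\psi_j=4^{-j}P_B\Gamma_j^B$.

**The pointwise inequality.** Let $1\le r<r'\le2$. Choose $\eta\in C_c^\infty(Q_{r'})$ equal to $1$ on $Q_r$, and put $v=\eta u$ and $U'=U1_{Q_{r'}}$. By the product rule,
$$
P_Bv=G+\operatorname{div}F,\qquad G=u\,\partial_t\eta-C\nabla u\cdot\nabla\eta,\qquad F=\eta(C-B)\nabla u-uB\nabla\eta.\tag{8}
$$
Let $D=\partial_t^k\partial^\gamma$ have parabolic order $m=2k+|\gamma|\le3$. For every $B\in\mathcal B$ we have an identity between smooth functions:
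$$D(\psi_j*v)=4^{-j}\Big((D\Gamma_j^B)*G+\sum_l(\partial_lD\Gamma_j^B)*F_l\Big).$$
Evaluate it at $X=(t,x)\in Q_r$ and choose $B=C(x)$. Since $\nabla\eta(X)=0$,
$$|G(Y)|\le c\,U'(Y),\qquad|F(Y)|\le c\,\delta(X-Y)^\nu\,U'(Y).$$
Put $\Phi(X)=(1+|X|)^{-d-2}$, which lies in $L^1\cap L^\infty(\mathbb R^{1+d})$. Scaling gives
$$|D\Gamma_j^B|\le c\,2^{jm}\Phi_j,\qquad\delta^\nu\,|\nabla D\Gamma_j^B|\le c\,2^{j(m+1-\nu)}\Phi_j.$$
Therefore
$$
|D(\psi_j*v)|\le c\,2^{j(m-1-\nu)}\,\Phi_j*U'\quad\text{on }Q_r,\qquad j\ge0.\tag{9}
$$
The remaining piece is harmless: $|D(\phi*v)|\le c\|U'\|_2$ everywhere.

**Boundedness.** Let $2\le p\le q\le\infty$. Young's inequality gives
$$\|\Phi_j*U'\|_q\le c\,2^{j(d+2)(1/p-1/q)}\|U'\|_p.$$
If $(d+2)(1/p-1/q)<\nu$, we can sum (9) over $j$ for $m\le1$. This yields
$$\|U\|_{L^q(Q_r)}\le c\|U\|_{L^p(Q_{r'})}.$$
A fixed finite number of such steps, with radii decreasing from $2$ to $3/2$, gives
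$$N:=\|U\|_{L^\infty(Q_{3/2})}\le c\|U\|_{L^2(Q_2)}.$$

**Hölder continuity.** Use (9) once more, with $r=1$ and $r'=3/2$. For $|\alpha|\le1$, the function $w^j=\partial^\alpha(\psi_j*v)$ satisfies
$$|w^j|+2^{-j}|\nabla w^j|+4^{-j}|\partial_tw^j|\le cN2^{-j\nu}$$
on the convex set $Q_1$. So $\sum_jw^j$ converges uniformly there. Since $0<\nu<1$,
$$\sum_j|w^j(X)-w^j(Y)|\le cN\sum_j2^{-j\nu}\min\{1,2^j\delta(X-Y)\}\le cN\,\delta(X-Y)^\nu.\qquad∎$$

## 4. Proof of Theorem 1

**Step 1: a weighted estimate.** Let $f\in L^2$, $u(t)=S_tf$ and $w=\chi u$. For $X=(t,x)$ with $t>0$, put
$$r=r(t)=\tfrac16\min\{1,\ell,\sqrt t\}$$
and
$$[w]_X=\sum_{|\alpha|\le1}r^{|\alpha|}\Big(\sup_{Q_r(X)}|\partial^\alpha w|+r^\nu\sup_{Y\ne Y'\in Q_r(X)}\frac{|\partial^\alpha w(Y)-\partial^\alpha w(Y')|}{\delta(Y-Y')^\nu}\Big).$$
If $\operatorname{dist}(x,\operatorname{supp}\chi)\ge r$, then $[w]_X=0$. Otherwise $Q_{5r}(X)\subset(0,2t)\times\Omega$, and we apply Lemma 3 to $(s,y)\mapsto u(t+r^2s,x+ry)$. Since $r\le1$, this rescaling increases neither the Hölder constant of $C$ nor the $C_b^2$-norm of $\chi$. Hence
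$$
[w]_X^2\le c\,r^{-d-2}\int_{Q_{2r}(X)}\big(|u|^2+r^2|\nabla u|^2\big).\tag{10}
$$
We use the continuous representative of $w$. It represents $\chi S_tf$ for every $t$, because $t\mapsto S_tf$ is continuous in $L^2$.

On $Q_{2r}(X)$ we have $e^{-\rho|\cdot-x|}\ge e^{-2\rho r}$, and $2\rho r\le1+\rho^2t$. So (7), used up to time $2t$, gives
$$
[w]_X\le c\,r^{-d/2}e^{\omega_1\rho^2t}\,\|e^{-\rho|\cdot-x|}f\|_2\qquad(\rho\ge0)\tag{11}
$$
with $\omega_1=2\omega+1$. By the two symmetries, after enlarging $c$ and $\omega_1$, the same holds with $S_t$ replaced by $S_{te^{i\varphi}}$ or its adjoint, uniformly for $|\varphi|\le\theta'$.

**Step 2: the kernel.** Let $z\in\Sigma$. By (11) with $\rho=0$ and the Riesz representation theorem, there are $p_z(x),q_z(y)\in L^2$ with
$$(\chi S_zf)(x)=(f,p_z(x)),\qquad(\bar\chi S_z^*f)(y)=(f,q_z(y)).$$
The functionals $f\mapsto\partial_l(\chi S_zf)(x)$ are also bounded, and they depend Hölder continuously on $x$ in norm. Thus the first-order Taylor remainder of $\chi S_zf$ is $O(|h|^{1+\nu})$, uniformly for $\|f\|_2\le1$. It follows that $p_z\in C^1(\mathbb R^d;L^2)$, and likewise for $q_z$. Define
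$$K_z(x,y)=\big(q_{z/2}(y),\,p_{z/2}(x)\big).$$

For $f\in C_c(\mathbb R^d)$, the definition of $q$ gives $\int f(y)q_{z/2}(y)\,dy=S_{z/2}(\chi f)$. Hence
$$\int K_z(x,y)f(y)\,dy=(\chi S_z\chi f)(x).$$
This extends to all $f\in L^2$ once (2) is proved.

If $\varepsilon>0$ and $z-2\varepsilon\in\Sigma$, the semigroup law gives $p_{z/2}=S^*_{z/2-\varepsilon}p_\varepsilon$ and $q_{z/2}=S_{z/2-\varepsilon}q_\varepsilon$. Therefore
$$K_z^{\alpha\beta}(x,y)=\big(S_{z-2\varepsilon}\,\partial^\beta q_\varepsilon(y),\,\partial^\alpha p_\varepsilon(x)\big).$$
This proves the assertions on differentiability, continuity and holomorphy.

**Step 3: the bounds.** Let $|\arg z|\le\theta'$, and write $p=p_{z/2}$, $q=q_{z/2}$, $r=r(|z|/2)$. By duality, (11) says that for $|h|<r$,
$$
\begin{aligned}
\|e^{\rho|\cdot-x|}\,\partial^\alpha p(x+h)\|_2&\le c\,r^{-d/2-|\alpha|}e^{\omega_1\rho^2|z|/2},\\
\|e^{\rho|\cdot-x|}\,(\partial^\alpha p(x+h)-\partial^\alpha p(x))\|_2&\le c\,(|h|/r)^\nu\,r^{-d/2-|\alpha|}e^{\omega_1\rho^2|z|/2}.
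\end{aligned}\tag{12}
$$
The same holds for $q$. As in Grigor'yan [10], we combine Cauchy–Schwarz with $e^{\rho|x-y|}\le e^{\rho|\cdot-x|}e^{\rho|\cdot-y|}$. Choosing $\rho=|x-y|/(2\omega_1|z|)$ and $b_0=1/(4\omega_1)$, we get
$$|K_z^{\alpha\beta}(x,y)|\le c\,r^{-n}e^{\omega_1\rho^2|z|-\rho|x-y|}=c\,r^{-n}e^{-b_0|x-y|^2/|z|}.$$
Since $r^{-1}\le c\,|z|^{-1/2}(1+|z|)^{1/2}$, this proves (2).

Put $b_1=b_0(1-\tau)^2/2$. For $h,k$ as in the theorem we claim that
$$
|K_z^{\alpha\beta}(x+h,y+k)-K_z^{\alpha\beta}(x,y)|\le c\,\Big(\frac{|h|+|k|}{r}\Big)^\nu r^{-n}e^{-b_1|x-y|^2/|z|}.\tag{13}
$$
If $|h|+|k|<r$, change one factor of the inner product at a time and use (12) in the same way. If $|h|+|k|\ge r$, bound the two values of the kernel separately, using
$$(1-\tau)^2|x-y|^2\le2|x+h-y-k|^2+2\kappa^2|z|.$$
This proves (13). Finally,
$$|z|^{-\nu/2}\le c\,(|x-y|+\sqrt{|z|})^{-\nu}\,e^{b_1|x-y|^2/(2|z|)},$$
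so (13) implies (3) with $b=b_1/2$. The proof of Theorem 1 is complete. ∎

## 5. Complements

In this section we assume, without loss of generality, that $\chi$ is real.

### 5.1. A cut-off on one side

Theorem 1.2 of [8] asserts Gaussian bounds for the kernel of $\chi S_t$ when $C$ is real and $C|_\Omega\in W^{1,\infty}(\Omega)$. Its proof rests on Lemma 3.1 of [8], which uses a bound for the derivatives of $C$ on all of $\mathbb R^d$. We prove the assertion under that global hypothesis, and show in §5.2 that the local hypothesis is not enough.

**Theorem 4.** *Assume (H) and let $C$ be real. There is a Borel function $L_t(x,y)$ such that $L_t$ is a kernel of $\chi S_t$ for every $t>0$. For every $y$, both $L$ and $\nabla_xL$ are continuous in $(t,x)$. Given $\varepsilon,\kappa>0$ and $\tau\in[0,1)$, there is $a>0$ such that, with $b=0$,*
$$|\partial_x^\alpha L_t(x,y)|+\Big(\frac{\sqrt t}{|h|}\Big)^\nu|\partial_x^\alpha L_t(x+h,y)-\partial_x^\alpha L_t(x,y)|\le a\,t^{-(d+|\alpha|)/2}e^{\varepsilon t}e^{-b|x-y|^2/t}$$
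*for $|\alpha|\le1$ and $0<|h|\le\tau|x-y|+\kappa\sqrt t$.*

*If $C\in W^{1,\infty}(\mathbb R^d)$, then for every $\nu\in(0,1)$ this holds with some $b>0$, and with $\sqrt t+|x-y|$ in place of $\sqrt t$ on the left.*

*Proof.* We keep the notation of Step 1 in Section 4.

**A local $L^1$ estimate.** We claim that
$$
[w]_X\le c\,r^{-d-2}\,\|u\|_{L^1(Q_{4r}(X))}.\tag{14}
$$
We may assume $Q_{5r}(X)\subset(0,2t)\times\Omega$. In (6), let $g$ be a cut-off, multiply by a cut-off in time, and integrate. This gives Caccioppoli's inequality
$$s^2\int_{Q_{2s}(Y)}|\nabla u|^2\le c\int_{Q_{3s}(Y)}|u|^2\qquad\text{if }Q_{3s}(Y)\subset Q_{4r}(X).$$
With Lemma 3, it yields $|u(Y)|^2\le c\,\sigma^{-d-2}\int_{Q_\sigma(Y)}|u|^2$ whenever $Q_\sigma(Y)\subset Q_{4r}(X)$.

We lower the exponent by a standard device; compare [15]. Put
$$N=\sup_{0<s<4r}(4r-s)^{d+2}\sup_{Q_s(X)}|u|<\infty.$$
For $Y\in Q_s(X)$ and $\sigma=(4r-s)/2$, we have $|u|\le N\sigma^{-d-2}$ on $Q_\sigma(Y)\subset Q_{s+\sigma}(X)$. Hence $N^2\le cN\|u\|_{L^1(Q_{4r}(X))}$. This bounds $\sup_{Q_{3r}(X)}|u|$ by the right side of (14). Now (10) and Caccioppoli's inequality give (14).

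**A weighted $L^1$ estimate.** Estimates of this type for globally Lipschitz coefficients also appear in [14]. Let
$$g=\exp\big(-(1+\rho^2|\cdot-x|^2)^{1/2}\big).$$
We allow any $\rho\ge0$ if $C\in W^{1,\infty}(\mathbb R^d)$, and only $\rho=0$ otherwise. In both cases $\operatorname{div}(C^T\nabla g)\le\lambda g$ with $\lambda=c(\rho+\rho^2)$.

The operator $A$ commutes with conjugation. For real $u\in\operatorname{dom}A$ we may take $u_n$ real in Lemma 2. Let $J(s)=\sqrt{s^2+\sigma^2}-\sigma$ with $\sigma>0$. Then $J''\ge0$ and $J(u_n)\in W^{1,1}$, so
$$\mathfrak a(u_n,gJ'(u_n))\ge\int\nabla J(u_n)\cdot C^T\nabla g\ge-\lambda\int gJ(u_n).$$
Since $J(u_n)\to J(u)$ in $L^1$, (4) gives $(Au,gJ'(u))\ge-\lambda\int gJ(u)$. Thus $\frac d{dt}\int gJ(S_tf)\le\lambda\int gJ(S_tf)$ for real $f$. Integrating and letting $\sigma\to0$, we obtain
$$
\|gS_tf\|_1\le e^{\lambda t}\|gf\|_1\qquad(f\in L^1\cap L^2\text{ real}).\tag{15}
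$$
Together with (14), this gives
$$
[w]_X\le c\,r^{-d}e^{\varepsilon t/2+c\rho^2t}\,\|e^{-\rho|\cdot-x|}f\|_1.\tag{16}
$$

**The kernel.** Let $f_{n,y}$ be the normalised indicator of the ball with centre $y$ and radius $1/n$. The function $L^n_t(x,y)=(\chi S_tf_{n,y})(x)=(f_{n,y},p_t(x))$ is jointly continuous. By Lebesgue's differentiation theorem there is a Borel null set $Z$ such that, for $y\notin Z$, it converges at every rational $(t,x)$ as $n\to\infty$.

By (16) with $\rho=0$, the functions $L^n$ and $\nabla_xL^n$ are locally bounded and equicontinuous in $(t,x)$. So for $y\notin Z$ both converge locally uniformly. Let $L$ be the limit for $y\notin Z$, and $0$ for $y\in Z$. For each $(t,x)$, Lebesgue's theorem gives $L_t(x,\cdot)=\overline{p_t(x)}$ almost everywhere. Hence $L_t$ is a kernel of $\chi S_t$.

Passing to the limit in (16) gives
$$[L(\cdot,y)]_X\le c\,r^{-d}e^{\varepsilon t/2+c\rho^2t-\rho|x-y|}.$$
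The stated bounds follow as in Step 3 of Section 4, absorbing powers of $1+t$ into $e^{\varepsilon t/2}$. ∎

### 5.2. A counterexample

The example is suggested by reflected Brownian motion in a thin horn, which can come in from infinity in bounded mean time; see [4].

**Proposition 5.** *Let $d\ge2$. There are a smooth, bounded, real symmetric $C\ge0$, a ball $\Omega$ on which $C$ is uniformly elliptic, and $\chi\in C_c^\infty(\Omega)$, such that for no $a,b>0$ do the kernels of $\chi S_t$ satisfy*
$$|L_t(x,y)|\le a\,t^{-d/2}e^{t/2}e^{-b|x-y|^2/t}\qquad\text{a.e., for all }t>0.$$

*Proof.* Write $x=(s,x')\in\mathbb R\times\mathbb R^{d-1}$ and put
$$\lambda(s)=\frac{e^s}{d-1},\qquad\sigma(x)=e^{\lambda(s)}x',\qquad E(x)=(1,-\lambda(s)x').$$
Then $(E\cdot\nabla)\sigma=0$ and $\operatorname{div}E=-e^s$. The field $E$ is bounded on $\{|\sigma|\le2\}$.

Choose a smooth $\zeta\colon\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. Set
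$$C_0=\zeta(|\sigma|/2)\,E\otimes E,\qquad u=\zeta(1-s)\,\zeta(|\sigma|)\,(1+e^{-s}).$$
For $s>1$ we have $C_0\nabla u=-\zeta(|\sigma|)e^{-s}E$, whose divergence is $u$. Therefore $f:=u-\operatorname{div}(C_0\nabla u)$ lies in $C_c^\infty$.

Choose $\chi\in C_c^\infty$ equal to $1$ on $\operatorname{supp}f$, and an open ball $\Omega\supset\operatorname{supp}\chi$. Choose $0\le\eta\in C_c^\infty$ equal to a positive constant on $\Omega$. Scale $\eta$ so that $f_1:=\operatorname{div}(\eta\nabla u)$ satisfies $|f_1|\le\frac12$. Put $C=C_0+\eta I$.

Let $u_n=\zeta(s-n)u\in C_c^\infty$. The functions $u_n$ and $E\cdot\nabla u_n$ are uniformly bounded and supported in $\{s\ge0,\ |\sigma|\le1\}$, a set of finite measure. Also $u_n=u$ near $\operatorname{supp}\eta$ for large $n$. By dominated convergence, (1) holds and $(I+A)u=f-f_1$.

The operator $A$ is self-adjoint. So (15) with $\rho=0$ and duality give $|(I+A)^{-1}f_1|\le\frac12$. Hence
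$$(I+A)^{-1}f\ge\tfrac12\quad\text{a.e. on the unbounded open set }\{s>1,\ |\sigma|<\tfrac12\}.$$
On the other hand, $S_tf=(\chi S_t)^*f$. The Gaussian bound would therefore give, for almost every $y$,
$$|(I+A)^{-1}f(y)|\le a\|f\|_1\int_0^\infty t^{-d/2}e^{-t/2}e^{-b\operatorname{dist}(y,\operatorname{supp}f)^2/t}\,dt.$$
The right side tends to $0$ as $|y|\to\infty$, a contradiction. ∎

### 5.3. Riesz transforms

The next result contains all three parts of [8, Theorem 1.3]. In the real case it needs only Hölder, rather than Lipschitz, continuity on $\Omega$.

We use Mikhlin's theorem: a symbol with $|\partial^\gamma m(\xi)|\le N|\xi|^{-|\gamma|}$ for $|\gamma|\le d+1$ is an $L^p$ multiplier of norm at most $c_{d,p}N$, for $1<p<\infty$.

**Theorem 6.** *Assume (H), and let $1<p<\infty$ and $f\in L^2\cap L^p$. Then*
$$\|\nabla(\chi(I+A)^{-1/2}f)\|_p\le c\|f\|_p$$
*in each of the following cases: (i) $p=2$; (ii) $f$ vanishes outside $\operatorname{supp}\chi$; (iii) $C$ is real.*

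*Proof.* Put $u(t)=S_tf$, $w=\chi u$ and $U=(|u|+|\nabla u|)1_{\operatorname{supp}\chi}$. In each case
$$
\|U(t)\|_p\le c\,t^{-1/2}e^{t/2}\|f\|_p.\tag{17}
$$
In case (i), use (5) with $g=1$ and $\|AS_t\|\le c/t$. In cases (ii) and (iii), apply (2) and (14) respectively, with a cut-off equal to $1$ near $\operatorname{supp}\chi$. Case (iii) also uses $\sup_t\|S_t\|_{p\to p}\le c$, which follows by interpolation from (15) with $\rho=0$ for $S$ and $S^*$.

For $B\in\mathcal B$, let $T_t^B$ be the multiplier with symbol $e^{-tB\xi\cdot\xi}$. Its kernel is $t^{-d/2}k^B(\cdot/\sqrt t)$, with $k^B$ bounded in the Schwartz space. By (8) with $\eta=\chi$,
$$P_Bw=G'+\operatorname{div}(\chi(C-B)\nabla u),\qquad|G'|\le cU.$$
For $0<\sigma<t$, Duhamel's formula reads
$$T_\sigma^Bw(t-\sigma)=T_t^B(\chi f)+\int_0^{t-\sigma}T^B_{t-s}P_Bw(s)\,ds.$$
Take the gradient, evaluate at $x\in\operatorname{supp}\chi$, and choose $B=C(x)$. Since $\nabla w$ is bounded and continuous near time $t$, we may let $\sigma\to0$. With $\Psi_t=t^{-d/2}(1+|\cdot|/\sqrt t)^{-d-1}$, this gives
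$$|\nabla w(t,x)-\nabla T_t^B(\chi f)(x)|\le c\int_0^t\big((t-s)^{\nu/2-1}+(t-s)^{-1/2}\big)\,(\Psi_{t-s}*U(s))(x)\,ds.$$
By (17), the right side has $L^p$-norm at most $c(t^{(\nu-1)/2}+1)e^{t/2}\|f\|_p$. This is integrable against $t^{-1/2}e^{-t}\,dt$.

It remains to bound the frozen term. For $\varepsilon>0$ put
$$V^B=\int_\varepsilon^\infty t^{-1/2}e^{-t}\,\nabla T_t^B(\chi f)\,dt.$$
Let $\mathcal B'\subset\mathbb C^{d\times d}$ be a bounded open neighbourhood of $\mathcal B$ on which the ellipticity constant is at least $\mu/2$. There we have
$$|\partial_\xi^\gamma(\xi e^{-tB\xi\cdot\xi})|\le c_\gamma|\xi|^{1-|\gamma|}e^{-\mu t|\xi|^2/4}.$$
Mikhlin's theorem gives $\|V^B\|_p\le c\|f\|_p$, uniformly in $B\in\mathcal B'$ and $\varepsilon$. Since $V^B(x)$ is holomorphic in $B$, the mean value inequality gives
$$\sup_{B\in\mathcal B}|V^B(x)|^p\le c\int_{\mathcal B'}|V^B(x)|^p\,dB.$$
Integrate this in $x$ and add the error estimated above. We obtain
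$$\Big\|\nabla\int_\varepsilon^\infty t^{-1/2}e^{-t}\,\chi S_tf\,dt\Big\|_p\le c\|f\|_p.$$
As $\varepsilon\to0$, the integral converges in $L^2$ to $\sqrt\pi\,\chi(I+A)^{-1/2}f$. Weak compactness in $L^p$ completes the proof. ∎

## References

1. W. Arendt, A. F. M. ter Elst, Sectorial forms and degenerate differential operators, *J. Operator Theory* 67 (2012), 33–72.
2. P. Auscher, Regularity theorems and heat kernel for elliptic operators, *J. London Math. Soc.* 54 (1996), 284–296.
3. P. Auscher, A. McIntosh, P. Tchamitchian, Heat kernels of second order complex elliptic operators and applications, *J. Funct. Anal.* 152 (1998), 22–73.
4. K. Burdzy, Z.-Q. Chen, D. E. Marshall, Traps for reflected Brownian motion, *Math. Z.* 252 (2006), 103–132.
5. S. Campanato, Equazioni paraboliche del secondo ordine e spazi $\mathcal L^{2,\theta}(\Omega,\delta)$, *Ann. Mat. Pura Appl.* 73 (1966), 55–102.
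6. E. B. Davies, Explicit constants for Gaussian upper bounds on heat kernels, *Amer. J. Math.* 109 (1987), 319–333.
7. A. F. M. ter Elst, E. M. Ouhabaz, Partial Gaussian bounds for degenerate differential operators, *Potential Anal.* 35 (2011), 175–199.
8. A. F. M. ter Elst, E. M. Ouhabaz, Partial Gaussian bounds for degenerate differential operators II, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (5) 14 (2015), 37–81; arXiv:1202.2139.
9. A. F. M. ter Elst, E. M. Ouhabaz, Dirichlet-to-Neumann and elliptic operators on $C^{1+\kappa}$-domains: Poisson and Gaussian bounds, arXiv:1705.10158.
10. A. Grigor'yan, Gaussian upper bounds for the heat kernel on arbitrary manifolds, *J. Differential Geom.* 45 (1997), 33–52.
11. S. Hofmann, S. Kim, Gaussian estimates for fundamental solutions to certain parabolic systems, *Publ. Mat.* 48 (2004), 481–496.
12. S. Kichenassamy, Schauder-type estimates and applications, arXiv:2507.01818.
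13. S. Kim, Gaussian estimates for fundamental solutions of second order parabolic systems with time-independent coefficients, arXiv:0704.1372.
14. M. Lemm, I. M. Sigal, J. Zhang, Diffusion bounds for non-autonomous degenerate parabolic equations, arXiv:2603.19540.
15. P. Li, R. Schoen, $L^p$ and mean value properties of subharmonic functions on Riemannian manifolds, *Acta Math.* 153 (1984), 279–301.
16. B. Street, Hypoellipticity and higher order Gaussian bounds, arXiv:2410.14456.
17. N. S. Trudinger, A new approach to the Schauder estimates for linear elliptic equations, *Proc. Centre Math. Anal. Austral. Nat. Univ.* 14 (1986), 52–59.
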